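\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}

\title[Non-squeezing for the cubic NLS: a short proof]{A short proof of symplectic non-squeezing\\for the cubic NLS on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the non-squeezing theorem of Killip, Visan, and Zhang for the cubic
nonlinear Schr\"odinger equation on the line, using Galerkin approximation in the interaction
picture.
\end{abstract}

\maketitle

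\section{Introduction}

This note concerns the cubic nonlinear Schr\"odinger equation
\begin{equation}\label{nls}\tag{NLS}
iu_t+\Delta u=\pm|u|^2u, \qquad (t,x)\in\R\times\R.
\end{equation}
For either sign, it generates a global flow on the symplectic Hilbert space $L^2(\R)$; see
\cite{Tsutsumi}.  The sign will play no role below.  Our purpose is to give a short proof of the
following theorem of Killip, Visan, and Zhang \cite{KVZ}.

\begin{thm}[Non-squeezing]\label{T:main}
Let $z_*,l\in L^2(\R)$ with $\|l\|_2=1$, and let $\alpha\in\C$, $0<r<R<\infty$, and $T>0$.  Then
\eqref{nls} has a solution $u$ for which
\begin{equation*}
\|u(0)-z_*\|_2<R \qtq{and} |\langle l,u(T)\rangle-\alpha|>r.
\end{equation*}
\end{thm}

In geometric terms, the time-$T$ image of a ball never fits inside a thinner symplectic cylinder.
Gromov \cite{Gromov} proved that every symplectomorphism of $\C^n$ has this property.  In infinite
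dimensions some further hypothesis is needed: Abbondandolo \cite{Abb} has recently constructed a
smooth symplectomorphism of Hilbert space that squeezes a ball.

Non-squeezing for PDE originates with Kuksin \cite{Kuksin} and Bourgain \cite{Bourgain}.  They
worked on tori, where truncation in frequency produces a finite-dimensional Hamiltonian system.  On
the line, no nonzero finite-dimensional subspace of $L^2$ is invariant under $e^{it\Delta}$.  The
proof in \cite{KVZ} therefore has two layers of approximation: \eqref{nls} is compared with a
frequency-truncated equation on the line, and that equation with one on a large circle.  The second
comparison takes most of the work.  It requires Strichartz estimates and a stability theory on large
circles, a well-chosen place to cut the circle, control on the movement of mass, and estimates
relating the Littlewood--Paley projections of the two geometries.  Large tori also underlie the
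results for mass-critical NLS in \cite{KVZ2,MSZ} and for KdV in \cite{Ntekoume}.

A different route is taken in the thesis of Cicmilovi\'c \cite{Cic} (our description follows its
abstract and the account in \cite{Abb}).  There, a non-squeezing theorem in Hilbert space is proved
by pseudoholomorphic curves, following Sukhov and Tumanov, and the known results for
mass-subcritical NLS are recovered as an application.

The proof given here has one layer of approximation and never leaves the line.  Since a
finite-dimensional subspace cannot be invariant under the free flow, we let it move with that flow.
If $\Pi_n$ denotes the orthogonal projection onto the first $n$ Hermite functions, our approximate
equation is
\begin{equation}\label{E:moving}
(i\partial_t+\Delta)u_n=e^{it\Delta}\Pi_ne^{-it\Delta}\bigl(\pm|u_n|^2u_n\bigr),
\qquad u_n(0)=\Pi_nu_n(0).
\end{equation}
In the variable $e^{-it\Delta}u_n$, this is a time-dependent Hamiltonian ODE, to which Gromov's
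theorem applies.  The projections in \eqref{E:moving} are not Fourier multipliers, and we prove no
$L^p$ bounds for them.  None are needed: the Strichartz norm $L^6_{t,x}$ places the cubic
nonlinearity in $L^2_{t,x}$, where orthogonal projections have norm one.  This gives bounds uniform
in $n$ (Section~\ref{S:3}), and local smoothing then shows that weak limits solve \eqref{nls}
(Section~\ref{S:4}).  The theorem follows in Section~\ref{S:5}.

The plan of taking a weak limit of the solutions supplied by Gromov's theorem is due to Killip,
Visan, and Zhang \cite{KVZ,KVZ2}.  Identifying weak limits through local compactness is also a known
technique; see \cite{GM,Nakanishi} and \cite[\S4]{KVZ}.  The interaction picture and the Galerkin
method are classical.  Our contribution is the observation that the scheme \eqref{E:moving} makes
both the circle and the frequency-truncated equation unnecessary.  The only substantial results that
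we quote are Gromov's theorem in $\C^n$ and Strichartz's $L^6$ inequality.

\section{Preliminaries}

We set $F(u):=\pm|u|^2u$, $\langle f,g\rangle:=\int\bar f g\,dx$, and
$\omega(f,g):=\Im\langle f,g\rangle$.  The time $T>0$ is fixed, and space-time norms are over
$[0,T]\times\R$ unless another region is shown.  We write $P_{\le N}$ and $P_{>N}$ for the sharp
Fourier projections onto $|\xi|\le N$ and $|\xi|>N$.

For $I=[a,b]$ and $G\in L^1_tL^2_x(I\times\R)$, the equation $(i\partial_t+\Delta)w=G$ will always
mean that $w\in C_tL^2_x(I\times\R)$ and
\begin{equation}\label{E:Duhamel}
w(t)=e^{i(t-a)\Delta}w(a)-i\int_a^te^{i(t-s)\Delta}G(s)\,ds \qtq{for all} t\in I.
\end{equation}

\begin{lem}[Linear estimates]\label{L:linear}
Let $(i\partial_t+\Delta)w=G$ on $I=[a,b]$ and put $D:=\|w(a)\|_2+\|G\|_{L^1_tL^2_x(I\times\R)}$.
Then $\sup_{t\in I}\|w(t)\|_2\le D$ and
\begin{align}
\|w\|_{L^6_{t,x}(I\times\R)}&\le C_0D, \label{E:Strichartz}\\
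\|P_{>N}w\|_{L^2_{t,x}(I\times[-K,K])}&\le (2K/N)^{1/2}D \qtq{for all} K,N>0, \label{E:smoothing}
\end{align}
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
By \eqref{E:Duhamel} and Minkowski's inequality, we need only treat $w=e^{it\Delta}f$ and
$D=\|f\|_2$.  The first claim is then unitarity, and \eqref{E:Strichartz} is the inequality
$\|e^{it\Delta}f\|_{L^6(\R\times\R)}\le C_0\|f\|_2$ of Strichartz \cite{Strichartz}.

The bound \eqref{E:smoothing} is the usual local smoothing estimate (cf.\ \cite{KPV}), whose proof
we recall.  By density, assume $\hat f\in C^\infty_c(\{|\xi|>N\})$, and split $f=f_++f_-$ according
to the sign of $\xi$.  Substituting $\tau=\xi^2$ in the Fourier integral for $e^{it\Delta}f_\pm$ and
using Plancherel's theorem in $t$, we find that for every $x$,
\begin{equation*}
\int_\R|e^{it\Delta}f_\pm(x)|^2\,dt=\int_\R|\hat f_\pm(\xi)|^2\,\frac{d\xi}{2|\xi|}
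\le\frac{\|f_\pm\|_2^2}{2N}.
\end{equation*}
Hence $\int|e^{it\Delta}f(x)|^2\,dt\le N^{-1}\|f\|_2^2$.  Now integrate over $|x|\le K$.
\end{proof}

\begin{defn}[Solution]\label{D:solution}
A \emph{solution} to \eqref{nls} on $[0,T]$ is a function $u\in C_tL^2_x\cap L^6_{t,x}$ satisfying
$(i\partial_t+\Delta)u=F(u)$.
\end{defn}

This is the standard class, and the one used in \cite{KVZ}.  Solutions are determined by their
initial data.  Indeed, if $u$ and $\tilde u$ agree at the left endpoint of $I\subseteq[0,T]$, then
\eqref{E:Strichartz} and H\"older's inequality give
\begin{equation*}
\|u-\tilde u\|_{L^6_{t,x}(I\times\R)}\lesssim|I|^{1/2}
\bigl(\|u\|_{L^6_{t,x}}^2+\|\tilde u\|_{L^6_{t,x}}^2\bigr)\|u-\tilde u\|_{L^6_{t,x}(I\times\R)},
\end{equation*}
which forces $u=\tilde u$ on successive short intervals of a fixed length.

We will use Gromov's theorem in the following form.

\begin{thm}[Gromov, \cite{Gromov}]\label{T:Gromov}
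Let $E$ be a finite-dimensional complex Hilbert space and $\Phi$ a smooth diffeomorphism of $E$ that
preserves the form $\Im\langle\cdot,\cdot\rangle$.  Given $z,k\in E$, $\alpha\in\C$, and $\rho>0$,
there is an $f\in E$ with
\begin{equation*}
\|f-z\|\le\rho \qtq{and} |\langle k,\Phi(f)\rangle-\alpha|\ge\rho\|k\|.
\end{equation*}
\end{thm}

This is a restatement of the familiar version.  If there were no such $f$, then $k\neq0$ and, by
compactness, $\Phi$ would map the closed ball of radius $\rho$ about $z$ into a cylinder of radius
less than $\rho$.  Translations and a unitary change of coordinates put this ball and cylinder in
standard position.

\section{Finite-dimensional approximation}\label{S:3}

Fix an orthonormal basis of $L^2(\R)$ made of Schwartz functions, for example the Hermite functions.
Let $E_n$ be the complex span of its first $n$ elements and $\Pi_n$ the orthogonal projection onto
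$E_n$.  Thus $\Pi_nf\to f$ for every $f\in L^2(\R)$.  We study the ODE
\begin{equation}\label{E:ODE}
i\dot v_n=\Pi_ne^{-it\Delta}F(e^{it\Delta}v_n), \qquad v_n(t)\in E_n.
\end{equation}
From now on, $u_n(t):=e^{it\Delta}v_n(t)$.  This function solves \eqref{E:moving}, and so
\begin{equation}\label{E:forcing}
\|(i\partial_t+\Delta)u_n(t)\|_2\le\|F(u_n(t))\|_2=\|u_n(t)\|_6^3.
\end{equation}

\begin{prop}[The approximate flow]\label{P:flow}
Solutions to \eqref{E:ODE} are global, and $v_n(0)\mapsto v_n(T)$ is a smooth symplectomorphism of
$(E_n,\omega)$.  Moreover, if $\|v_n(0)\|_2\le M$, then
\begin{equation}\label{E:bound}
\|u_n\|_{L^6_{t,x}}\le C(M,T),
\end{equation}
with a constant that does not depend on $n$.
\end{prop}

\begin{proof}
As $E_n$ consists of Schwartz functions, $H(t,f):=\pm\frac14\int|e^{it\Delta}f|^4\,dx$ is a smooth
function on $\R\times E_n$.  Its differential in $f$ is
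\begin{equation*}
d_fH(t,f)\,g=\Re\bigl\langle\Pi_ne^{-it\Delta}F(e^{it\Delta}f),\,g\bigr\rangle
\qtq{for} g\in E_n.
\end{equation*}
Since $\omega(\dot v_n,g)=\Re\langle i\dot v_n,g\rangle$, we see that \eqref{E:ODE} is Hamilton's
equation $\omega(\dot v_n,\cdot)=d_fH(t,v_n)$.  Also,
\begin{equation*}
\tfrac{d}{dt}\|v_n\|_2^2=2\Im\langle u_n,F(u_n)\rangle=0.
\end{equation*}
Thus the flow is global and symplectic, and $\|u_n(t)\|_2\le M$ for all $t$.

For a compact interval $I$, let $A(I):=\|u_n\|_{L^6_{t,x}(I\times\R)}$.  This is finite, because
$u_n$ is continuous in time with values in Schwartz space, and it depends continuously on the
endpoints of $I$.  By \eqref{E:Strichartz}, \eqref{E:forcing}, and Cauchy--Schwarz in time,
\begin{equation*}
A(I)\le C_0M+C_0|I|^{1/2}A(I)^3.
\end{equation*}
Choose $\delta=\delta(M)>0$ with $\delta^{1/2}(2C_0M)^3<M$.  When $|I|\le\delta$, the last
inequality rules out the value $A(I)=2C_0M$, so $A(I)<2C_0M$ by continuity.  Covering $[0,T]$ by
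$\lceil T/\delta\rceil$ such intervals gives \eqref{E:bound}.
\end{proof}

\section{Local compactness and weak limits}\label{S:4}

To pass to the limit in the nonlinearity, we must upgrade weak convergence to local strong
convergence.  This is a purely linear matter.

\begin{lem}[Local compactness]\label{L:compact}
Let $(i\partial_t+\Delta)w_n=G_n$ on $[0,T]$, with $G_n$ bounded in $L^1_tL^2_x$.  If
$w_n(t)\rightharpoonup0$ in $L^2(\R)$ for each $t\in[0,T]$, then $w_n\to0$ in
$L^2_{t,x}([0,T]\times[-K,K])$ for every $K>0$.
\end{lem}

\begin{proof}
Weakly convergent sequences are bounded, so
$D:=\sup_n\bigl(\|w_n(0)\|_2+\|G_n\|_{L^1_tL^2_x}\bigr)$ is finite.  For fixed $N$, the function
\begin{equation*}
P_{\le N}w_n(t,x)=\int_\R\frac{\sin(N(x-y))}{\pi(x-y)}\,w_n(t,y)\,dy
\end{equation*}
is the inner product of $w_n(t)$ with a function of $L^2$ norm $(N/\pi)^{1/2}$.  It therefore tends
to zero at every $(t,x)$ and is bounded by $(N/\pi)^{1/2}D$.  Using dominated convergence for the
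low frequencies and \eqref{E:smoothing} for the high frequencies, we obtain
\begin{equation*}
\limsup_{n\to\infty}\|w_n\|_{L^2_{t,x}([0,T]\times[-K,K])}\le(2K/N)^{1/2}D.
\end{equation*}
Now send $N\to\infty$.
\end{proof}

\begin{thm}[Weak limits are solutions]\label{T:limit}
For each $n$, let $v_n$ solve \eqref{E:ODE}, and suppose $\sup_n\|v_n(0)\|_2<\infty$.  Then there is
a solution $u$ to \eqref{nls} on $[0,T]$ such that, along a subsequence,
\begin{equation}\label{E:weak}
u_n(t)\rightharpoonup u(t) \quad\text{in $L^2(\R)$ for every $t\in[0,T]$.}
\end{equation}
\end{thm}

\begin{proof}
By \eqref{E:bound}, the sequence $F(u_n)$ is bounded in $L^2_{t,x}$.  Pass to a subsequence along
which $v_n(0)\rightharpoonup u_0$ in $L^2(\R)$ and $F(u_n)\rightharpoonup G$ in $L^2_{t,x}$, and
define
\begin{equation*}
u(t):=e^{it\Delta}u_0-i\int_0^te^{i(t-s)\Delta}G(s)\,ds.
\end{equation*}
Then $u\in C_tL^2_x$, and $u\in L^6_{t,x}$ by \eqref{E:Strichartz}.  We must prove \eqref{E:weak}
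and show that $G=F(u)$.

Fix $\psi\in L^2(\R)$ and $t\in[0,T]$.  Integrating \eqref{E:ODE} gives
\begin{equation*}
\langle\psi,v_n(t)\rangle=\langle\psi,v_n(0)\rangle
-i\int_0^t\bigl\langle e^{is\Delta}\Pi_n\psi,\,F(u_n(s))\bigr\rangle\,ds.
\end{equation*}
In $L^2([0,t]\times\R)$, the first entry of the integrand converges strongly to $e^{is\Delta}\psi$
and the second converges weakly to $G$.  Hence
$\langle\psi,v_n(t)\rangle\to\langle\psi,e^{-it\Delta}u(t)\rangle$, which proves \eqref{E:weak}.

By \eqref{E:forcing}, \eqref{E:bound}, and \eqref{E:weak}, Lemma~\ref{L:compact} applies to
$w_n=u_n-u$.  Along a further subsequence, then, $u_n\to u$ almost everywhere on $[0,T]\times\R$,
and so $F(u_n)\to F(u)$ almost everywhere.  When a sequence converges both weakly in $L^2$ and almost
everywhere, the two limits agree.  Thus $G=F(u)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:5}

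Choose $\rho\in(r,R)$ and put $k:=e^{-iT\Delta}l$, so that $\|k\|_2=1$.  By
Proposition~\ref{P:flow}, we may apply Theorem~\ref{T:Gromov} to the map $v_n(0)\mapsto v_n(T)$ on
$E_n$, with the vectors $\Pi_nz_*$ and $\Pi_nk$.  Since
$\langle\Pi_nk,v_n(T)\rangle=\langle l,u_n(T)\rangle$, this yields a solution $v_n$ to \eqref{E:ODE}
for which
\begin{equation}\label{E:witness}
\|u_n(0)-\Pi_nz_*\|_2\le\rho \qtq{and} |\langle l,u_n(T)\rangle-\alpha|\ge\rho\|\Pi_nk\|_2.
\end{equation}
In particular, $\|v_n(0)\|_2\le\|z_*\|_2+\rho$.  Let $u$ be the solution to \eqref{nls} provided by
Theorem~\ref{T:limit}; by uniqueness, it agrees on $[0,T]$ with the global solution having initial
data $u(0)$.

We have $\Pi_nz_*\to z_*$ and $\|\Pi_nk\|_2\to1$.  Passing to the limit in \eqref{E:witness} by means
of \eqref{E:weak} and the weak lower semicontinuity of the norm, we conclude that
\begin{equation*}
\|u(0)-z_*\|_2\le\rho<R \qtq{and} |\langle l,u(T)\rangle-\alpha|\ge\rho>r.
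\end{equation*}
This proves Theorem~\ref{T:main}.\qed

\end{document}
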